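# Bounds on Dark Matter and baryon asymmetry production from Bino decays for arbitrary squark flavour

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the production of baryons and gravitino Dark Matter by a thermal Bino in the R-parity violating MSSM. We obtain the leading-order CP asymmetry for arbitrary heavy squarks and couplings, and show that it depends on a single phase. We then bound the solutions of the Boltzmann equations over the whole parameter space. Decays can give the observed baryon asymmetry only for a Bino heavier than 630 TeV, while 6 PeV is sufficient. The gravitino is then either overproduced or has a lifetime below $5\times10^{19}$ s. Contrary to previous numerical findings, Bino decays therefore cannot supply both abundances at this order.

## 1. Introduction

The Universe has a baryon yield $Y_B=8.7\times10^{-11}$ and a Dark Matter (DM) density $\Omega_{\rm DM}h^2=0.12$ [1]. The Standard Model explains neither: it has no DM candidate and does not meet Sakharov's conditions [2] efficiently enough. An economical proposal obtains both abundances from the late decay of one thermal relic [3–5], building on the WIMP baryogenesis of [6].

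Its reference realization is the MSSM with heavy squarks and the operator $U^cD^cD^c$. The mother particle is the Bino, a lighter gluino makes the CP asymmetry possible [7,8], and the gravitino is the DM. A TeV-scale Bino was proposed in [7]. Ref. [4], reviewed in [5], solved the Boltzmann equations for degenerate down-type squarks and found both abundances for Bino masses of 50–100 TeV. The most complete study [9] adds up-type squarks, flavour mixing and flavour phases. It keeps only decays as the source of the asymmetry, and again reports a region with both abundances.

We replace these numerical studies by bounds that hold for every flavour structure. With $m$ the Bino mass, and within the approximations of section 3, we show the following.

1. The phases of the squark mixing matrices and of the R-parity violating couplings drop out of the asymmetry. The asymmetry obeys a sharp inequality in terms of the gaugino widths.
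2. If decays generate the observed $Y_B$, then $m>630$ TeV. An explicit point works at $m=6$ PeV.
3. If decays generate the observed $Y_B$, the gravitino cannot be the DM.
4. If CP-violating scatterings are also included, $m>15$ TeV in general. For the flavour structure of [4] and $m_{\tilde G}\le0.6\,m$, the bound is 140 TeV.

The first result is analogous to the Davidson–Ibarra bound [10]. Mass bounds from the competition between asymmetry and wash-out were found numerically for other models in [11]. A related effective theory with singlet fermions was studied in [12].

## 2. General idea

Let $X$ be a Majorana fermion of mass $m$ that decays both into baryons and into a lighter state $\psi$. By the Nanopoulos–Weinberg theorem [13,8], a leading-order asymmetry needs both channels, together with a $B$-violating rescattering of $\psi$. It is therefore a product of three amplitudes. Their squares control the two widths of $X$ and the wash-out rate. A large asymmetry thus comes with fast scatterings, which remove $X$ before it decays, or with fast wash-out.

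To quantify this, let $H$ be the expansion rate at $T=m$ and $M=2.435\times10^{18}$ GeV. With $g_*=106.75$ we define

$$h=\frac Hm=1.405\times10^{-18}\frac{m}{\rm GeV},\qquad Y_0=\frac{45}{\pi^4g_*},\qquad y=\frac{Y_{B-L}}{Y_0},\qquad \Phi=\frac{|y|}{\sqrt h}. \tag{1}$$

Here $Y_0$ is the relativistic yield of $X$. Since $Y_B=\frac{28}{79}Y_{B-L}$, producing a fraction $\xi$ of the observed asymmetry requires

$$|y|=5.67\times10^{-8}\,\xi,\qquad\text{that is,}\qquad m\,\Phi^2=\xi^2\,\bar m,\quad \bar m=2290\ {\rm GeV}. \tag{2}$$

Any coupling-independent upper bound on $\Phi$ is therefore a lower bound on $m$. The same population of $X$ also produces a minimum amount of DM.

## 3. Quantitative determination of the baryon and DM abundances

We use the following approximations:

- Maxwell–Boltzmann statistics, kinetic equilibrium and leading-order vacuum amplitudes, as in [4,9].
- Radiation domination, with the asymmetry generated above the electroweak transition.
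- $X$ is initially in equilibrium. The other species, including $\psi$, stay in equilibrium up to small chemical potentials.
- Products of a chemical potential with the departure of $X$ from equilibrium are neglected.

With $z=m/T$ and $\delta=(Y_X-Y_X^{\rm eq})/Y_0$, the Boltzmann equations are

$$\delta'=j-D\,\delta,\qquad y'=(S_d+S_s)\,\delta-Wy,\qquad j=\tfrac12z^2K_1(z). \tag{3}$$

The sources $S_d$ and $S_s$ come from decays and scatterings. We split $D=D_d+D_s+D_x$, where

$$D_d=k_d\,d(z),\qquad d=zK_1/K_2,\qquad S_d=\epsilon D_d .$$

$D_s$ contains scatterings and $D_x\ge0$ is everything else. Pair annihilations belong to $D_x$, because $Y^2-Y_{\rm eq}^2=(Y+Y_{\rm eq})(Y-Y_{\rm eq})$.

The equation for $y$ is linear, so the part generated by decays is well defined. In the usual efficiency-factor form [14] it is $y_d=\epsilon\eta$, with

$$\eta=\int dz'\,j(z')\int_{z'}^\infty dz\,D_d(z)\exp\Big[-\int_{z'}^zD-\int_z^\infty W\Big]. \tag{4}$$

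**Bound for decays.** Let $0<\mu\le\min(D_s,W)$ and $\Omega(z')=\int_{z'}^\infty\mu$. Then

$$\eta\le1,\qquad \eta\le\sup_z\frac j\mu,\qquad \eta^2\le\frac12\int\frac{j^2}{\mu}\,dz. \tag{5}$$

To see this, note that $\int_{z'}^zD_s+\int_z^\infty W\ge\Omega(z')$ for every $z$. Also $\int D_d\,e^{-\int D_d}\le1$. Hence $\eta\le\int je^{-\Omega}$. The three bounds follow from $\int j\le1$, $\int\mu e^{-\Omega}\le1$ and $\int\mu e^{-2\Omega}\le\frac12$, the last with the Cauchy–Schwarz inequality.

**Bound for the total.** If $|S_d+S_s|\le\epsilon_{\max}D$, then

$$|y|\le\epsilon_{\max}\left[\Big(\frac12\int\frac{j^2}{W}\Big)^{1/2}+\Big(\frac12\int\frac{j^2}{D}\Big)^{1/2}\right]. \tag{6}$$

Set $E=e^{-\int_z^\infty W}$, so that $|y|\le\epsilon_{\max}\int D\delta E$. Integration by parts gives $\int D\delta E\le\int jE+\int\delta\,WE$. The first term is bounded using $\int WE^2\le\frac12$. The second is at most $\sup\delta$, which is bounded by integrating $(\delta^2)'=2j\delta-2D\delta^2\le j^2/2D$.

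**Bound for DM.** If $X$ has a partial width $\Gamma_{\rm DM}$ into DM, then (4) implies

$$Y_{\rm DM}\ge Y_0\frac{\Gamma_{\rm DM}}{H}\int d\,\delta\,dz\ge Y_0\frac{\Gamma_{\rm DM}}{H}\frac{\eta}{k_d}. \tag{7}$$

Entropy released by late decays divides $y$ and $Y_{\rm DM}$ by the same factor. This factor can be absorbed into $\eta$ without violating (5) or (7).

## 4. Concrete example

### 4.1 The CP asymmetry

We now take $X=\tilde B$ and $\psi=\tilde G$, with $x=m_{\tilde G}/m<1$ and $r=x^2$. The superpotential contains $\lambda_\ell\,\varepsilon^{abc}U^c_{ia}D^c_{jb}D^c_{kc}$, summed over the nine triples $\ell=(i,j<k)$. We label the fields of a triple cyclically by $n=1,2,3$.

In the unbroken phase the quarks are massless and there is no left–right mixing. We can therefore rotate the superfields so that the squark masses are diagonal. The gaugino vertices stay flavour diagonal, and all mixing angles and phases move into the $\lambda_\ell$.

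Define $v_n=1/m_{\tilde q_n}^2$ and $a_n=Y_nv_n$, with hypercharges $Y_n=(-\frac23,\frac13,\frac13)$. Integrating out the squarks gives, with colour indices suppressed,

$$\begin{aligned}\mathcal L={}&\sqrt2\sum_{\ell,n}\lambda_\ell\big([g'a_ne^{i\phi_B}\tilde B+g_sv_ne^{i\phi_G}\tilde G^AT^A]q_n\big)(q_{n+1}q_{n+2})\\&+2g'g_se^{i\phi}\sum_qa_q(\tilde B^\dagger q^\dagger)(\tilde G^AT^Aq)+{\rm h.c.},\end{aligned}\tag{8}$$

where $\phi=\phi_G-\phi_B$. The last sum runs over the six right-handed squarks. At this order the other scalars, the Wino and the Higgsinos contribute only to $D_x$.

**$B$-violating widths.** The amplitudes are built from $O_n(X)=\langle Xn\rangle\langle n{+}1,n{+}2\rangle$. These obey the Schouten identity $O_1+O_2+O_3=0$, and their spin sums are $|O_n|^2=(2p\cdot p_n)(2p_{n+1}\cdot p_{n+2})$. After a symmetric phase-space integration, each cross term is therefore $-\frac12$ times a diagonal one.

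On a colour singlet, $T_n\cdot T_{n'}$ equals $\frac43$ for $n=n'$ and $-\frac23$ otherwise. The widths into $qqq$ plus $\bar q\bar q\bar q$ are then

$$\Gamma_V=\frac{g'^2m^5Q_V}{256\pi^3},\qquad Q_V=\sum_\ell|\lambda_\ell|^2\Big(\sum_na_n^2-\sum_{n<n'}a_na_{n'}\Big)\tag{9}$$

for the Bino, and

$$\Gamma_G=\frac{g_s^2m_{\tilde G}^5Q_G}{1536\pi^3},\qquad Q_G=\sum_\ell|\lambda_\ell|^2\Big(\sum_nv_n^2+\frac12\sum_{n<n'}v_nv_{n'}\Big)\tag{10}$$

for the gluino. For a single squark, (9) agrees with [7].

**$B$-conserving width.** The squared amplitude for $\tilde B\to\tilde Gq\bar q$ contains $(2p\cdot p_{\bar q})(2p_{\tilde G}\cdot p_q)$, the same term with $q\leftrightarrow\bar q$, and the interference $\pm2mm_{\tilde G}\cos2\phi\,(2p_q\cdot p_{\bar q})$. At fixed $\sigma=(p_{\tilde G}+p_q)^2/m^2$, their sum averages to $m^4(1-\sigma)(\sigma-r)c(\sigma)$, where

$$c(\sigma)=\frac43+\frac{1+r}{6\sigma}+\frac{r}{3\sigma^2}\pm\frac x\sigma\cos2\phi .$$

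Define

$$\kappa=\frac{(1-\sigma)^2(\sigma-r)^2}{\sigma},\qquad f=12\int_r^1\kappa\,d\sigma=1-8r+8r^3-r^4-12r^2\ln r .$$

The width is

$$\Gamma_C=6\,\Gamma_C^0\int_r^1\kappa\,c\,d\sigma,\qquad\Gamma_C^0=\frac{g'^2g_s^2m^5\mathcal A^2}{192\pi^3},\qquad\mathcal A^2=\sum_qa_q^2 .$$

For $\cos2\phi=0$ we have $\Gamma_C=f\Gamma_C^0$ and $c\ge\frac43$. For $|\cos2\phi|=1$ we have $c\ge1+\frac13(1-x/\sigma)^2\ge1$. Since $c$ is linear in $\cos2\phi$,

$$\Gamma_C\ge\zeta f\,\Gamma_C^0,\qquad c\ge\tfrac43\zeta,\qquad\zeta=1-\tfrac12|\cos2\phi|. \tag{11}$$

**The absorptive part.** By the Nanopoulos–Weinberg theorem there is no asymmetry at order $v^2$, and rescattering among the final quarks gives none at order $v^3$. Only the cuts $\tilde B\to\tilde Gq_n\bar q_n$ remain. Without a gluino mass insertion they carry the phase of the tree amplitude and do not contribute. With the insertion, the relative phase is $e^{2i\phi}$.

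Take quark 1 as the spectator, and let $p_{23}=p_2+p_3$ and $\sigma=p_{23}^2/m^2$. Integrating the momentum of the cut quark over two-body phase space gives $(1-r/\sigma)^2p_{23}/16\pi$. Up to its phase, the absorptive amplitude is

$$\frac12\,(2g'g_sa_1)(\sqrt2g_s\lambda_\ell)\,m_{\tilde G}\frac{(1-r/\sigma)^2}{16\pi}\,V_1,$$

$$V_1=\tfrac43v_1\langle1\chi\rangle\langle23\rangle-\tfrac23v_2\langle12\rangle\langle3\chi\rangle-\tfrac23v_3\langle13\rangle\langle\chi2\rangle,\qquad|\chi\rangle=\not\!p_{23}|X].$$

Set $O'=O_2-O_3$. The Schouten identity gives

$$\sum_na_nO_n=\alpha_1O_1(X)+\beta_1O'(X),\qquad -V_1=\nu_1O_1(\chi)+\omega_1O'(\chi),$$

with

$$\alpha_1=a_1-\tfrac{a_2+a_3}2,\quad\beta_1=\tfrac{a_2-a_3}2,\quad\nu_1=\tfrac{4v_1+v_2+v_3}3,\quad\omega_1=\tfrac{v_2-v_3}3 .$$

In the interference, the Bino spin sum replaces $p$ by $m\,p_{23}$ in the squared structures. We average over angles using $\langle p_2^\mu p_3^\nu\rangle=(p_{23}^2g^{\mu\nu}+2p_{23}^\mu p_{23}^\nu)/12$ and $|O'|^2=2|O_2|^2+2|O_3|^2-|O_1|^2$. Both $|O_1|^2$ and $|O'|^2$ become $m^5\sigma(1-\sigma)$, and the cross term vanishes.

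The difference between conjugate squared amplitudes is $4\sin2\phi$ times the product of the tree and absorptive parts. We include the colour factor 6 and the phase space $m^2(1-\sigma)d\sigma/128\pi^3$, and sum over the three cuts. Up to a sign convention for $\phi$,

$$\boxed{\;\Delta\Gamma=\frac{g'^2g_s^2\,m^6m_{\tilde G}}{2048\pi^4}\,f\,P\sin2\phi,\qquad P=\sum_\ell|\lambda_\ell|^2P_\ell\;}\tag{12}$$

where $P_\ell=\sum_na_n(\nu_n\alpha_n+\omega_n\beta_n)$. Explicitly,

$$27P_\ell=16v_1^3+8v_1^2(v_2+v_3)+v_1(5v_2^2+6v_2v_3+5v_3^2)+(v_2+v_3)(4v_2^2-5v_2v_3+4v_3^2).$$

Only $|\lambda_\ell|$ appears, so no flavour phase contributes. Since $P_\ell>0$, all channels add with the same sign.

**Comparison with [4].** The function $f$ agrees with [4]. For degenerate down-type squarks of mass $m_0$, eq. (12) gives

$$\frac{\Delta\Gamma}{\Gamma_V}=\frac{\alpha_s}{3}\frac{mm_{\tilde G}}{m_0^2}f\sin2\phi .$$

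This equals the ratio of eqs. (16) and (20) of [4], if the sum there runs over the nine independent couplings. Their eq. (24) for the CP asymmetry has $\frac83$ in place of $\frac13$.

**Flavour-independent inequalities.** Appendix A proves

$$P\le\tfrac43\mathcal A\sqrt{Q_VQ_G},\qquad P\le\sqrt{21}\,\mathcal AQ_V,\qquad Q_G\ge\tfrac94Q_V. \tag{13}$$

The first is an equality when a single squark dominates. Introduce the dimensionless rates

$$k_V=\frac{\Gamma_V}H,\qquad k_C=\frac{\Gamma_C^0}H,\qquad k_G=\frac{8\Gamma_G}{x^5H},\qquad k_\epsilon=\frac{\Delta\Gamma}{fH}.$$

Then (12) reads

$$k_\epsilon=2\sqrt\pi\,x\sin2\phi\,\sqrt{h\,k_*k_Vk_C},\qquad k_*\equiv\frac{9P^2}{16\mathcal A^2Q_VQ_G}\,k_G, \tag{14}$$

and (13) becomes

$$k_*\le k_G,\qquad k_*\le\rho\,k_V\ \ \text{with}\ \ \rho=\frac{63g_s^2}{4g'^2},\qquad k_G\ge\frac{3g_s^2}{g'^2}k_V. \tag{15}$$

### 4.2 Thermal rates

The scatterings follow by crossing to $\sigma>1$. In the reaction density, the factor $K_1(z)$ of a decay is replaced by $\sigma^{-1/2}K_1(z\sqrt\sigma)$ under the $\sigma$ integral. We use

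$$\int_1^\infty(\sigma-1)^n\sigma^{-1/2}K_1(z\sqrt\sigma)\,d\sigma=n!\,(2/z)^{n+1}K_n(z).$$

The three crossed $B$-violating channels have total mean squared amplitude $(\sigma-1)(5\sigma+1)/3$, in place of $\sigma(1-\sigma)$. They contribute $k_VR$ to $D$, where

$$R=\frac{384}{z^2}+\frac{1920K_3}{z^3K_2}.$$

This has the temperature dependence found in [7]. The CP-odd scatterings have weight $\kappa$, and each of the two conversions $\tilde Bq\to\tilde Gq$ and $\tilde B\bar q\to\tilde G\bar q$ has weight $\kappa c$. Define

$$R_\epsilon=\frac{12z}{K_2}\int_1^\infty\kappa\,\sigma^{-1/2}K_1(z\sqrt\sigma)\,d\sigma,\qquad\tfrac12(1-r)^2R\le R_\epsilon\le\tfrac35R. \tag{16}$$

The inequalities follow from $(1-r)^2\sigma\le(\sigma-r)^2/\sigma\le\sigma$. By (11), we may take in (3)

$$k_d=k_V+\zeta fk_C,\quad\epsilon=\frac{fk_\epsilon}{k_d},\quad S_s=k_\epsilon R_\epsilon,\quad D_s=k_VR+\tfrac43\zeta k_CR_\epsilon. \tag{17}$$

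The remaining rates, including coannihilations, are non-negative and go into $D_x$.

The right-handed quark chemical potentials satisfy $\mu_u+2\mu_d=\frac{66}{79}n_{B-L}/T^2$ [15,9]. Gluino inverse decays and scatterings then give $W\ge k_Gw$, where

$$w=\frac{66\,F(xz)}{79\pi^2z^4},\qquad F(u)=u^7K_1(u)+384u^4K_2(u)+1920u^3K_3(u). \tag{18}$$

The bounds of section 3 involve $I_R=\int j^2/R$ and $q_R=\sup j/R$, and the analogous $I_w(x)$ and $q_w(x)$. The last two increase with $x$. Appendix B shows

$$\begin{gathered}I_R\le5.92\times10^{-4},\qquad q_R\le1.43\times10^{-3},\\ I_w(0.6)\le0.0143,\qquad I_w(1)\le0.0365,\qquad(rf)^2q_w^3\le4\times10^{-7}.\end{gathered}\tag{19}$$

### 4.3 Lower bounds on the Bino mass

Set $t=\zeta fk_C/k_V$. Since $\sin^22\phi\le4(2-\sqrt3)\zeta$, eqs. (14) and (17) give

$$\frac{\epsilon^2}{h}\le C^2\,rf\,k_*\frac{t}{(1+t)^2},\qquad C^2=16\pi(2-\sqrt3)=13.47. \tag{20}$$

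The function $rf$ peaks at $r\simeq0.14$. It satisfies $rf\le0.051$ everywhere, and $rf\le0.0236$ for $x\ge0.6$. Using $k_*\le\rho k_d/(1+t)$ and $t/(1+t)^3\le\frac4{27}$, we obtain a bound of Davidson–Ibarra type:

$$\frac{|\Delta\Gamma|}{\Gamma_{\rm tot}}\le1.27\,\frac{g_s}{g'}\sqrt{\frac{\Gamma_{\rm tot}}m}. \tag{21}$$

**Decays.** By (16), $D_s\ge k_V(1+\theta t)R$ with $\theta=2(1-r)^2/3f$. We have $\theta\ge\frac23$, because $f\le(1-r)^2$.

Let $\bar\theta=\min(1,\theta)$, so that $1+\theta t\ge\bar\theta(1+t)$. The function $rf/\theta=\frac32rf^2/(1-r)^2$ never exceeds 0.045, so $rf/\bar\theta\le0.051$. For $x\ge0.6$ we have $\bar\theta=1$.

We apply (5) with $\mu=\min[k_V\bar\theta(1+t)R,\;k_Gw]$. Together with (15) and (20), this gives for $\Phi_d=|y_d|/\sqrt h$

$$\Phi_d^2\le\frac{C^2}2\left[\frac{rf}{4}I_w(x)+\frac4{27}\,\frac{rf}{\bar\theta}\,\rho I_R\right].$$

All dependence on the couplings $\lambda_\ell$ and the squark masses has disappeared. Near 1 PeV, one-loop running gives $4.5\le g_s^2/g'^2\le5$ and $g_s^2\le0.75$. The bracket is then at most $5.35\times10^{-4}$ for $x\le0.6$, and at most $3.8\times10^{-4}$ for $x\ge0.6$. Thus $\Phi_d^2\le3.61\times10^{-3}$.

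If decays give a fraction $\xi$ of the observed asymmetry, (2) yields

$$\boxed{\;m>630\,\xi^2\ {\rm TeV}.\;}\tag{22}$$

The logarithmic running of $g_s^2/g'^2$ at other masses cannot offset the linear growth of $y^2$ with $m$.

**Decays and scatterings together.** Eq. (16) gives $D_s\ge(\frac53k_V+\frac43\zeta k_C)R_\epsilon$. Hence $|S_s|/D_s\le1.231\,x\sqrt{hk_*}$, while (20) gives $|\epsilon|\le0.415\sqrt{hk_*}$. For $x\le x_1$ with $x_1\ge0.6$, eq. (6) becomes

$$\Phi\le1.231\,x_1\left[\sqrt{\frac{k_*}{k_G}\frac{I_w(x_1)}2}+\sqrt{\frac{k_*}{k_V}\frac{I_R}2}\right]. \tag{23}$$

- For arbitrary flavour, take $x_1=1$ and $g_s^2/g'^2\le6.7$, as appropriate at 15 TeV. Then $\Phi\le0.384$, so $m>15$ TeV.
- For three degenerate down-type squarks, as in [4], $k_*/k_G=\frac3{10}$ and $k_*/k_V=9g_s^2/g'^2$. With $x_1=0.6$ and $g_s^2/g'^2\le6$, we find $\Phi\le0.1277$, so $m>140$ TeV.

### 4.4 The gravitino

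**Abundance.** The Bino width into a gravitino and a gauge boson is [16]

$$\Gamma_{\rm DM}=\frac{m^5}{48\pi M^2m_{3/2}^2}\Big(1-\frac{m_{3/2}^2}{m^2}\Big)^3\Big(1+\frac{3m_{3/2}^2}{m^2}\Big).$$

For $m_{3/2}\le m/3$ the kinematic factor exceeds 0.936. The condition $m_{3/2}Y_{\rm DM}\le4.4\times10^{-10}$ GeV and eq. (7) then give

$$m_{3/2}\ge7.33\times10^{-15}\,{\rm GeV}^{-2}\;m^3\,\frac{\Phi_d^4}{\Theta},\qquad\Theta\equiv\frac{\epsilon^4\eta^3k_d}{h^2}. \tag{24}$$

From (20),

$$\Theta\le C^4(rf)^2\,k_*^2k_V\,\eta^3\frac{t^2}{(1+t)^3}.$$

By the second bound in (5), at least one of the following two cases holds.

- $\eta\le q_R/[k_V\bar\theta(1+t)]$. Then $\Theta\le C^4\cdot\frac32(0.051)^2\,(\frac4{27})^2\rho^2q_R^3<3\times10^{-7}$.
- $\eta\le q_w/k_G$. Then $\Theta\le C^4\cdot\frac4{27}\,(rf)^2q_w^3\,g'^2/3g_s^2<8\times10^{-7}$.

Using $m\Phi_d^2=\xi^2\bar m$ in (24), we conclude that

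$$m_{3/2}>0.048\,\xi^4\,m. \tag{25}$$

This also holds trivially when $m_{3/2}>m/3$. Other sources of gravitinos only strengthen it.

**Lifetime.** The gravitino decays into three quarks through the same couplings [17]. We need the width for unequal squark masses. The vertex $(\sqrt2/M)\,\partial^\mu\tilde q^\dagger(\psi_\mu q)$ gives the amplitude

$$\frac{\sqrt2\lambda_\ell}{M}\sum_nv_nU_n,\qquad U_n=p_n^\mu\langle\psi_\mu n\rangle\langle n{+}1,n{+}2\rangle .$$

In the rest frame the spin-3/2 projector is $\delta_{ij}-\sigma_i\sigma_j/3$. The spin sums are therefore

$$U_nU_{n'}^*=E_nE_{n'}\big(\cos\theta_{nn'}-\tfrac13\big)\,O_nO_{n'}^* .$$

Let $s_n=1-2E_n/m_{3/2}$ and work in units $m_{3/2}=1$. Then $|O_1|^2=s_1(1-s_1)$ and ${\rm Re}\,O_1O_2^*=-s_1s_2$, so

$$6|U_1|^2=s_1(1-s_1)^3,\qquad6\,{\rm Re}\,U_1U_2^*=s_1s_2(2s_3-s_1s_2).$$

Their integrals over the Dalitz triangle are $\frac1{30}$ and $\frac1{90}$. Including the conjugate final states,

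$$\frac1{\tau_{3/2}}\ge\frac{m_{3/2}^7}{7680\pi^3M^2}\sum_\ell|\lambda_\ell|^2\Big(\sum_nv_n^2+\frac23\sum_{n<n'}v_nv_{n'}\Big)\ge\frac{hk_G\,m_{3/2}^7}{40g_s^2m^4M^2}. \tag{26}$$

Quark masses are negligible here, because (22) and (25) put $m_{3/2}$ above 1 TeV for $\xi\ge0.6$.

Baryogenesis also forbids a small $k_G$. Eq. (20) with $\eta\le1$ and $k_*\le k_G$ gives $hk_G\ge1.87\times10^{-14}\xi^2$. Inserting this, (22) and (25) into (26), we find

$$\boxed{\;\tau_{3/2}<5\times10^{19}\,\xi^{-36}\ {\rm s}.\;}\tag{27}$$

For heavier Binos the limit falls as $m^{-3}$, which dominates over the running of the couplings.

Gamma-ray data require a lifetime of about $10^{28}$ s for hadronically decaying DM of such masses [18]. For $\xi=1$, eq. (27) falls short by eight orders of magnitude. Equivalently, gravitino DM limits the contribution of decays to $\xi<0.6$.

### 4.5 A point with the observed baryon asymmetry

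Baryogenesis alone is possible about one order of magnitude above (22). Take a single coupling $\lambda$ and a single down-type squark. Take the other scalars and the Higgsinos heavy enough to be negligible. Choose

$$x=0.3,\qquad|\phi|=\pi/4,\qquad k_V=k_C=6\times10^{-4},\qquad g_s^2/g'^2=4.1 .$$

Then $f=0.520$, $k_d=9.12\times10^{-4}$, $k_*=k_G=0.0295$ and $|\epsilon|=0.0625\sqrt h$. Bino pair annihilation through the squark is suppressed by $g'^2/9g_s^2$ relative to coannihilation, and we neglect it.

We now need an upper bound on the scatterings. The conversions have weight $2\kappa c$. The coannihilation $\tilde B\tilde G\to q\bar q$ has weight

$$\tfrac13\sqrt{\sigma^2-2(1+r)\sigma+(1-r)^2}\;\big[2\sigma^2-(1+r)\sigma-(1-r)^2\big].$$

Both weights decrease with $r$, and at $r=0$ together they give exactly $k_CR$. The total scattering rate is thus at most $(k_V+k_C)R$. Since $K_3/K_2\le1+4/z$,

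$$\int_z^\infty R\le J(z)=\frac{384}z+\frac{960}{z^2}+\frac{2560}{z^3}.$$

Keep only decays after $z=8$. Including the wash-out due to the Bino itself, and using $F\le F(0)=15360$, we have $\int_8^\infty W\le0.026$. Also $\int_0^8D_d\le0.030$. Eq. (4) therefore gives $\eta\ge0.945\int j\,e^{-0.0012J}dz$.

The exponential increases with $z$, so a lower sum bounds the integral:

| $z$ | 1.5 | 2 | 2.5 | 3 | 4 | 6 |
|---|---|---|---|---|---|---|
| $\int_z^\infty j=z^2K_2/2$ | 0.656 | 0.508 | 0.380 | 0.277 | 0.139 | 0.030 |
| $e^{-0.0012J}$ | 0.177 | 0.405 | 0.568 | 0.673 | 0.790 | 0.884 |

The sum exceeds 0.34, so $\eta>0.32$ and $\Phi_d>0.020$. Scatterings add to this, since their source has the same sign.

By (2), $m=6$ PeV gives more than the observed asymmetry, and reducing the phase gives exactly the observed value. This point has $|\lambda|\simeq0.9$ and a squark mass near $8\times10^8$ GeV.

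## 5. Conclusions

We have obtained the leading-order CP asymmetry of the Bino for arbitrary heavy squarks and bounded the resulting abundances analytically. The lowest Bino mass at which decays explain the baryon asymmetry lies between 0.63 and 6 PeV. Whenever they do so, the gravitino is too abundant or too short-lived to be the DM.

This disagrees with the viable regions reported in [4,5,9]. For [4], the factor of eight noted in section 4.1 goes in the required direction, since the mass threshold scales as the inverse square of the asymmetry. We have not traced the origin of the difference with [9].

The bounds hold within the approximations of section 3. We have not computed the running of the four-fermion operators, quantum statistics or departures from kinetic equilibrium. By (27), the DM conclusion survives any increase of the decay source by less than a factor 1.7.

One corner of the model remains open. The scattering source does not vanish as $m_{\tilde G}\to m$, and for an asymmetry dominated by scatterings we have proved only (23). Non-thermal production of the mother particle [19], or a mother particle coupled more weakly than the Bino [20], also lies outside our assumptions.

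## Appendix A. Flavour inequalities

Consider one triple, with $\mathcal A_\ell^2=\sum_na_n^2$ and with $Q_V,Q_G$ stripped of $|\lambda_\ell|^2$. By homogeneity set $v_2+v_3=1$; the case $v_2=v_3=0$ follows by continuity. Let $u=2v_1\ge0$ and $\Delta=(v_2-v_3)^2\in[0,1]$. Then

$$27P_\ell=\tfrac{3+13\Delta}4+u\big(2u^2+2u+2+\tfrac\Delta2\big),\qquad9Q_V=\tfrac{1+3\Delta}4+u(u+1),$$

$$8Q_G=2u^2+2u+5+3\Delta,\qquad9\mathcal A_\ell^2=u^2+\tfrac{1+\Delta}2 .$$

The inequality $Q_G\ge\frac94Q_V$ is immediate. Expanding,

$$\begin{aligned}1296\,(16\mathcal A_\ell^2Q_VQ_G-9P_\ell^2)={}&(80+144\Delta)u^4+(64-32\Delta)u^3+(48+96\Delta+140\Delta^2)u^2\\&+20(1-\Delta)(2-\Delta)u+(1-\Delta)^2(11+36\Delta).\end{aligned}$$

Every term is non-negative, which proves the first inequality in (13) for one triple.

For the second, compare the two terms of $27P_\ell$ with the two terms of $9Q_V$. For the $u$-independent terms it suffices that

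$$21(1+\Delta)(1+3\Delta)^2-2(3+13\Delta)^2=3-9\Delta-23\Delta^2+189\Delta^3>0 .$$

For $\Delta\le\frac15$ this is at least $3-1.8-0.92$. For $\Delta\ge\frac15$ it is at least $3-9\Delta+14.8\Delta^2$, which has no real root. For the remaining terms,

$$2u^2+2u+2+\tfrac\Delta2\le(u+1)\big(2u+2\sqrt{1+\Delta}\big)\le\sqrt{12}\,(u+1)\,3\mathcal A_\ell .$$

Hence $P_\ell\le\sqrt{21}\,\mathcal A_\ell Q_V$. Summing over triples, with $\mathcal A_\ell\le\mathcal A$ and the Cauchy–Schwarz inequality, gives (13).

## Appendix B. Thermal integrals

Write $K_\nu=\sqrt{\pi/2u}\,e^{-u}\hat K_\nu$, where

$$\hat K_\nu=\frac1{\Gamma(\nu+\frac12)}\int_0^\infty e^{-s}s^{\nu-1/2}\Big(1+\frac s{2u}\Big)^{\nu-1/2}ds .$$

Taylor's inequality for the last factor gives

$$\hat K_1\le1+\frac3{8u},\qquad\hat K_2\ge1+\frac{15}{8u},\qquad\hat K_3\ge1+\frac{35}{8u}+\frac{945}{128u^2}.$$

**Scatterings.** Since $\hat K_2$ decreases, $K_3/K_2\ge1+5/2z$. Therefore

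$$z^3R\ge384z+1920+4800/z\ge4635 .$$

With $\int_0^\infty z^7K_1^2\,dz=384/35$, this gives the bound on $I_R$. The bound on $q_R$ follows from that on $\hat K_1$ and from $\sup_z z^pe^{-z}=(p/e)^p$.

**Wash-out.** The derivative

$$F'=-1152u^3K_2-(384u^4-6u^6)K_1-u^7K_0$$

is negative. This is evident for $u\le8$, and follows from $6K_1<uK_0$ for $u>8$. Hence $I_w$ and $q_w$ increase with $x$. Moreover,

$$F\ge\sqrt{\tfrac\pi2}\,u^2e^{-u}\big(384u^{3/2}+2640u^{1/2}+8400u^{-1/2}+14175u^{-3/2}\big)\ge17650\,u^2e^{-u},$$

where we applied the arithmetic–geometric mean inequality to the outer and inner pairs of terms. Thus $w\ge1494\,x^2e^{-xz}/z^2$. It follows that

$$I_w(x)\le\frac\pi2\,\frac{120+18(2-x)+\frac{27}{32}(2-x)^2}{5976\,x^2(2-x)^6},\qquad q_w(x)\le\frac{1.093\times10^{-3}}{x^2(1-x)^{7/2}}\quad(x\ge0.4).$$

Finally, $F(xz)\ge F(z)\ge(z^7+384z^4)K_1(z)$ gives $q_w\le0.431$ for all $x$. The last entry of (19) now follows in three ranges.

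- For $x\le0.4$, monotonicity of $q_w$ and $rf\le0.051$ give $1.8\times10^{-7}$.
- For $0.4\le x\le0.8$, the explicit bound on $(rf)^2q_w^3$ rises to $3.94\times10^{-7}$ at $x=0.8$.
- For $x\ge0.8$, $rf\le1.91\times10^{-3}$ and $q_w\le0.431$ give $3\times10^{-7}$.

## References

[1] Planck Collaboration, Astron. Astrophys. 641 (2020) A6.

[2] A. D. Sakharov, JETP Lett. 5 (1967) 24.

[3] G. Arcadi, L. Covi and M. Nardecchia, arXiv:1312.5703.

[4] G. Arcadi, L. Covi and M. Nardecchia, Phys. Rev. D 92 (2015) 115006, arXiv:1507.05584. Equation numbers refer to the arXiv version.

[5] G. Arcadi, arXiv:1511.03207.

[6] Y. Cui and R. Sundrum, arXiv:1212.2973.

[7] Y. Cui, JHEP 12 (2013) 067, arXiv:1309.2952.

[8] F. Rompineve, JHEP 08 (2014) 014, arXiv:1310.0840.

[9] G. Arcadi, L. Covi and S. Khan, arXiv:2612.02383.

[10] S. Davidson and A. Ibarra, Phys. Lett. B 535 (2002) 25.

[11] J. Racker, arXiv:1308.1840; F. Domínguez and J. Racker, arXiv:2312.08327.

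[12] C. Grojean, B. Shakya, J. D. Wells and Z. Zhang, arXiv:1806.00011.

[13] D. V. Nanopoulos and S. Weinberg, Phys. Rev. D 20 (1979) 2484.

[14] W. Buchmüller, P. Di Bari and M. Plümacher, Annals Phys. 315 (2005) 305.

[15] J. A. Harvey and M. S. Turner, Phys. Rev. D 42 (1990) 3344.

[16] J. L. Feng, S. Su and F. Takayama, arXiv:hep-ph/0404231.

[17] G. Moreau and M. Chemtob, arXiv:hep-ph/0107286.

[18] C. Blanco and D. Hooper, arXiv:1811.05988.

[19] G. Arcadi, S. Khan and A. Mariotti, arXiv:2604.12024.

[20] A. Pierce and B. Shakya, arXiv:1901.05493.
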